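\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^{2}}
\newcommand{\Pd}{\check{\mathbb{P}}^{2}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\Leg}{\operatorname{Leg}}


\begin{document}

\title[Flat 4-webs and non-integrable foliations]
{Flat 4-webs and non-integrable foliations on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all germs of regular $4$-webs with vanishing curvature: they are the webs $ds^4+f\,ds^2dt^2+dt^4$, with $f$ an arbitrary function. We use this to show that a foliation of the projective plane with flat dual web need not be integrable. The space of degree $4$ foliations with flat Legendre transform has an explicit irreducible component of dimension $12$ whose generic member is not transversely projective. The dual web of this member has no abelian relation. We also prove that every web is contained in a flat web, and that the number of moduli of foliations with flat dual web is unbounded as the degree grows.
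\end{abstract}

\maketitle

\section*{Introduction}

The curvature of a planar web is the sum of the Blaschke curvatures of its $3$-subwebs. Its vanishing is the first necessary condition for maximal rank. A flat $3$-web is locally parallel, but for webs of higher order the meaning of flatness is much less clear, and Beltr\'an, Falla Luza and Mar\'in \cite[\S1.2]{BFM} point out the lack of any characterization. For $4$-webs it is known that flatness together with linearizability is equivalent to maximal rank \cite{GL,Ri}.

Mar\'in and Pereira \cite{MP} began the study of the irreducible components of the spaces of flat webs on the projective plane. The irreducible $d$-webs of degree one are the Legendre transforms of saturated foliations of degree $d$. We denote by $\FP(d)$ the algebraic set of those foliations whose Legendre transform is flat. The elements of $\FP(3)$ were characterized in \cite{BFM}, and then classified by Bedrouni and Mar\'in \cite{BM1,BM2}: they form sixteen orbits. In higher degree the main sources of examples are reduced convex foliations \cite{MP} and homogeneous foliations \cite{BM1,BM3}. For recent work on reducible webs see \cite{Be,FMP,PF}.

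All the elements of $\FP(d)$ that we know from the literature are integrable. They have Liouvillian first integrals, except for a Hilbert modular foliation of degree $5$, which is still transversely projective. One is led to ask whether \emph{every foliation with flat dual web is transversely projective}. We claim no credit for this question, which to our recollection is due to Bedrouni and Mar\'in. The purpose of this paper is to answer it in the negative. The simplest counterexample is the vector field
\[
\bigl(2x(x^2-1)y+x^2\bigr)\partial_x+(x^2-1)y^2\,\partial_y .
\]
Our main result, Theorem~\ref{main}, shows that counterexamples fill a dense open subset of a $12$-dimensional irreducible component of $\FP(4)$.

In the works on global webs cited above, flatness is usually proved by checking that the curvature has no poles along the discriminant. Our approach is local, and takes place away from the discriminant. If the directions of a web are permuted at each point by a non-cyclic finite group of M\"obius transformations, then the curvature does not depend on the position of these directions. Any four points of $\mathbb P^1$ are permuted by a Klein four-group, so this applies to every $4$-web.

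Section 1 fixes the notation and recalls an obstruction to transverse projectivity. In Section 2 we prove the symmetry principle and obtain the normal form of flat $4$-webs. We deduce that every web is contained in a flat one and that $\dim\FP(4m)\geq 3m+2$. In Section 3 we introduce a family of degree $4$ foliations and compute the first terms of their holonomy. In Section 4 we determine the infinitesimal flat deformations of one of them and prove the main theorem. We also show that a single abelian relation, unlike flatness, does force integrability.

We do not classify $\FP(4)$, and we do not know whether $\FP(d)$ contains foliations which are not transversely projective for some $d\geq5$.

\section{Webs, Legendre transform and transverse structures}

\subsection{Flat webs}

A regular $3$-web is locally defined by $1$-forms $\omega_1$, $\omega_2$ and $\omega_1+\omega_2$. There is a unique $1$-form $\eta$ such that $d\omega_i=\eta\wedge\omega_i$ for $i=1,2$. We call it the \textbf{connection form} of the coframe $(\omega_1,\omega_2)$. The curvature of the $3$-web is $d\eta$. The \textbf{curvature} $K(\WW)$ of a $k$-web is the sum of the curvatures of its $3$-subwebs, and $\WW$ is \textbf{flat} if $K(\WW)\equiv0$. For a global web it suffices to check this near one point outside the discriminant.

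An \textbf{abelian relation} of the web defined by $\omega_1,\dots,\omega_k$ is a collection of closed forms $h_i\omega_i$ whose sum is zero. The dimension of the space of abelian relations is the \textbf{rank} of the web.

\subsection{The Legendre transform}

We follow \cite{MP,BFM}, with the sign convention of \cite{BM2}. Let $(p,q)$ be the coordinates on $\Pd$ of the line $\{y=px-q\}$. If $\FF$ is defined by the vector field $A\partial_x+B\partial_y$, then $\Leg\FF$ has the equation
\begin{equation}\label{leg}
\Phi(p,q;x):=B(x,px-q)-pA(x,px-q)=0,\qquad x=\frac{dq}{dp}.
\end{equation}
In the variables $(x,y,p)$ the derivative with respect to $p$ is $\partial_p+x\partial_q$. So the polynomials of the form \eqref{leg} are exactly those annihilated by $(\partial_p+x\partial_q)^2$. The degree of $\Phi$ in $x$ counts the tangencies with a generic line. Hence the saturated foliations of degree $d$ form an open subset of $\mathbb P(V_d)$, where
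\[
V_d=\{\Phi\in\CC[p,q,x]\ :\ \deg_x\Phi\leq d,\ (\partial_p+x\partial_q)^2\Phi=0\}.
\]
This subset is given by $\deg_x\Phi=d$ and $\gcd(A,B)=1$. We identify $\sum g_jx^j\in V_d$ with the symmetric form $\sum g_j\,dp^{d-j}dq^j$.

\subsection{Transversely projective foliations}

A foliation defined by a rational $1$-form $\theta_0$ is \textbf{transversely projective} if there are rational $1$-forms $\theta_1,\theta_2$ such that
\[
d\theta_0=\theta_0\wedge\theta_1,\qquad d\theta_1=\theta_0\wedge\theta_2,\qquad d\theta_2=\theta_1\wedge\theta_2 ,
\]
see \cite{Sc,CLLPT}. It is \textbf{transversely affine} if one can take $\theta_2=0$. By Singer's theorem \cite{Si}, a foliation of $\PP$ is transversely affine if and only if it has a Liouvillian first integral. Both properties are preserved under pull-back by dominant rational maps.

The three equations express the integrability of the Riccati form $dv+\theta_0+v\theta_1+\frac12v^2\theta_2$. Let $\Sigma$ be the union of the poles of the $\theta_i$ and the zeros of $\theta_0$. Outside $\Sigma$ the Riccati form has local first integrals which are homographies in $v$. Their restrictions to $v=0$ are submersive first integrals of the foliation, unique up to M\"obius transformations. We call them \emph{distinguished}.

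We say that a germ $h(w)=w+bw^{n+1}+\cdots$, with $b\neq0$ and $n\geq1$, has \emph{order} $n$. The following obstruction is classical, compare \cite{To}.

\begin{lemma}\label{orders}
In the holonomy group of a leaf of a transversely projective foliation, all the non-trivial elements tangent to the identity have the same order.
\end{lemma}

\begin{proof}
The leaf may be contained in $\Sigma$. Choose a transversal disc not contained in $\Sigma$, with a coordinate $w$ centered on the leaf. Over this disc the Riccati equation has meromorphic coefficients. So the distinguished first integrals restrict to quotients of solutions of a second order linear equation with meromorphic coefficients. Their common Schwarzian derivative $\varphi(w)$ is therefore meromorphic at $w=0$.

Let $h$ be a holonomy map. For small $w\neq0$ the leaf through $w$ meets $\Sigma$ in a discrete set, so the path from $w$ to $h(w)$ can be moved off $\Sigma$ inside this leaf. Continuing a distinguished first integral along the path, we obtain
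\[
\varphi(h)\,h'^2-\varphi+\{h,w\}=0 .
\]
If $h$ has order $n$, then $\{h,w\}=bn(n^2-1)w^{n-2}+O(w^{n-1})$. Suppose that $\varphi=\lambda w^{-m}+\cdots$ with $\lambda\neq0$ and $m\geq3$. The coefficient of $w^{n-m}$ in the identity is $\lambda b(2n+2-m)$, so $m=2n+2$. Otherwise $\varphi=\lambda w^{-2}+O(w^{-1})$, with $\lambda$ possibly zero. The coefficient of $w^{n-2}$ is then $bn(n^2-1+2\lambda)$, so $n^2=1-2\lambda$. In both cases $\varphi$ determines $n$.
\end{proof}

\section{Symmetry versus curvature}

A coframe $(\omega_1,\omega_2)$ identifies the set of tangent directions at each point with a fixed $\mathbb P^1$. It therefore lets $\mathrm{PGL}_2(\CC)$ act on directions without moving the points of the surface.

\begin{theorem}\label{symmetry}
Let $(\omega_1,\omega_2)$ be a coframe with connection form $\eta$, and let $\Gamma\subset\mathrm{PGL}_2(\CC)$ be a non-cyclic finite group. If at every point the set of directions of a regular $k$-web $\WW$ is $\Gamma$-invariant, then
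\[
K(\WW)=\binom k3\,d\eta .
\]
In particular, $\WW$ is flat if $\omega_1$ and $\omega_2$ are closed.
\end{theorem}

\begin{proof}
Write $\omega$ for the column with entries $\omega_1,\omega_2$. For each $2\times2$ matrix $\mu$ of $1$-forms there is a unique scalar $1$-form $\tau(\mu)$ such that $\mu\wedge\omega=\tau(\mu)\wedge\omega$. The map $\tau$ is linear.

Locally the foliations of $\WW$ are defined by $\ell_1\omega,\dots,\ell_k\omega$, where the $\ell_i$ are row vectors of functions. Let $I=(i,j,l)$ be an ordered triple of distinct indices. There is a holomorphic matrix $g_I$ of determinant one whose rows are multiples of $\ell_i$ and $\ell_j$, and add up to a multiple of $\ell_l$. It is unique up to sign, so the traceless matrix $\mu_I=g_I^{-1}dg_I$ is well defined. We have
\[
d(g_I\omega)=g_I(\mu_I\wedge\omega+\eta\wedge\omega)=\bigl(\tau(\mu_I)+\eta\bigr)\wedge g_I\omega .
\]
Thus the subweb indexed by $I$ has curvature $d\tau(\mu_I)+d\eta$. Putting $M=\sum_I\mu_I$, we get
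\[
6K(\WW)=d\tau(M)+k(k-1)(k-2)\,d\eta .
\]

Let $\gamma\in\mathrm{SL}_2(\CC)$ represent an element of $\Gamma$. Right multiplication by $\gamma$ permutes the $\ell_i$ up to scalar factors, and by continuity the permutation is locally constant. It induces a permutation $I\mapsto I\gamma$ of the triples, with $g_{I\gamma}=\pm g_I\gamma$. As $\gamma$ is constant, $\mu_{I\gamma}=\gamma^{-1}\mu_I\gamma$. Hence $M$ commutes with every such $\gamma$.

If $M$ were non-zero on some tangent vector, its value would be a non-scalar matrix. Any eigenline of this matrix would be a fixed point of $\Gamma$ in $\mathbb P^1$. But a finite group of M\"obius transformations with a fixed point is cyclic. So $M=0$.
\end{proof}

The Jacobian of a binary quartic and its Hessian is the classical sextic covariant. Applied to the equation of a $4$-web $\WW$, it defines a $6$-web $\TT(\WW)$.

\begin{theorem}\label{fourwebs}
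Every germ of regular $4$-web $\WW$ satisfies $K(\TT(\WW))=5K(\WW)$. Moreover, the following assertions are equivalent:
\begin{itemize}
\item[(a)] $\WW$ is flat;
\item[(b)] $\TT(\WW)$ is equivalent to six families of parallel lines;
\item[(c)] there are coordinates $(s,t)$ and a holomorphic function $f$ such that $\WW$ is defined by $ds^4+f(s,t)\,ds^2dt^2+dt^4$.
\end{itemize}
In \textup{(c)} every function $f$ with $f^2\neq4$ can occur.
\end{theorem}

\begin{proof}
The cross-ratio of $(z,-z,1/z,-1/z)$ is $\bigl((z^2-1)/(z^2+1)\bigr)^2$. This map is an unramified covering over $\mathbb P^1\setminus\{0,1,\infty\}$, so the cross-ratio of $\WW$ lifts to a holomorphic function $z$. Hence there is a coframe in which $\WW$ has slopes $\pm z^{\pm1}$. In other words, $\WW$ is defined by
\[
\omega_1^4+f\,\omega_1^2\omega_2^2+\omega_2^4,\qquad f^2\neq4 .
\]
The sextic covariant of this form is a non-zero constant times $(f^2-4)\,\omega_1\omega_2(\omega_1^4-\omega_2^4)$. Both webs are invariant under the Klein group $\{z\mapsto\pm z^{\pm1}\}$. Theorem~\ref{symmetry} gives $K(\WW)=4\,d\eta$ and $K(\TT(\WW))=20\,d\eta$.

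If $\WW$ is flat then $\eta=dh$ for some function $h$. The forms $e^{-h}\omega_1$ and $e^{-h}\omega_2$ are closed, and their primitives $s,t$ give (b) and (c). Conversely, (b) implies (a) by the identity between the curvatures. Finally (c) implies (a), whatever $f$ is, by Theorem~\ref{symmetry}.
\end{proof}

\begin{corollary}\label{even}
The $4$-web $g_0\,dp^4+g_2\,dp^2dq^2+g_4\,dq^4$ has curvature
\[
\partial_p\partial_q\log(g_0/g_4)\;dp\wedge dq ,
\]
whatever the function $g_2$ is.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{symmetry} to the coframe $(g_0^{1/4}dp,\ g_4^{1/4}dq)$. Its connection form is given by $4\eta=\partial_p(\log g_4)\,dp+\partial_q(\log g_0)\,dq$.
\end{proof}

\begin{corollary}
Every $k$-web on $\PP$ is a subweb of a flat web on $\PP$ of order at most $4k$.
\end{corollary}

\begin{proof}
In generic affine coordinates, take the web whose slopes are the $\pm z^{\pm1}$, where $z$ runs through the slopes of the given web. Then apply Theorem~\ref{symmetry} to $(dx,dy)$.
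\end{proof}

Bedrouni and Mar\'in \cite[Theorem~4.4 and Remark~4.6]{BM3} proved that a homogeneous Galois foliation with non-cyclic Galois group has flat dual web. They concluded that $\FP(d)$ has non-rigid components for even $d\geq 4$. This is the closest antecedent of Theorem~\ref{symmetry} that we know. The next examples need be neither homogeneous nor Galois.

\begin{corollary}\label{moduli}
Let $n\geq2$ and $m\geq1$. Then $\FP(2nm)$ contains a dense open subset of a linear space of dimension $3m+2$. In particular, $\FP(4m)$ has an irreducible component with at least $3m-6$ moduli.
\end{corollary}

\begin{proof}
Let $a(x),b(x),c(x)$ be generic homogeneous polynomials of degree $m$ in the two expressions $x^{2n}+1$ and $x^n$. Then $\Phi=p\,a+q\,b+c$ belongs to $V_{2nm}$. It corresponds to $A=-(a+xb)$ and $B=c-yb$, which are coprime. The roots of $\Phi$ in $x$ are permuted by the dihedral group generated by $x\mapsto 1/x$ and $x\mapsto e^{2\pi i/n}x$. So the web is flat by Theorem~\ref{symmetry}. The triples $(a,b,c)$ form a vector space of dimension $3m+3$, and $\dim\mathrm{PGL}_3(\CC)=8$.
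\end{proof}

These foliations are given by differential equations which are linear in $y$, so they are integrable. To get non-integrable ones we must use a different coframe.

\section{The even case}

By Corollary~\ref{even}, all the webs in the vector space
\[
E=\{g_4(p)\,x^4+g_2(p,q)\,x^2+g_0(q)\}\cap V_4
\]
are flat. For such a polynomial, membership in $V_4$ means that
\[
\partial_p^2g_2=-g_0''(q),\qquad \partial_p\partial_qg_2=0,\qquad \partial_q^2g_2=-g_4''(p).
\]
Hence $g_0$ and $g_4$ are arbitrary polynomials of degree at most two, and they determine $g_2$ up to an affine function. Thus $\dim E=9$.

After translating $p$ and $q$ and rescaling $q$, a generic element of $E$ becomes proportional to $Px^4+Nx^2+Q$, where
\begin{equation}\label{PNQ}
P=c-p^2,\qquad N=p^2+q^2-\alpha p-\beta q+\gamma,\qquad Q=a-q^2 .
\end{equation}
By \eqref{leg}, this is the Legendre transform of the foliation $\FF_{\mathbf t}$, with $\mathbf t=(a,c,\alpha,\beta,\gamma)$, given by
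\begin{equation}\label{family}
\begin{aligned}
A&=x\bigl(2(x^2-1)y+\alpha x+\beta x^2\bigr),\\
B&=(x^2-1)y^2+\beta x^2y+cx^4+\gamma x^2+a .
\end{aligned}
\end{equation}
Indeed, for $y=px-q$ we have $y(y-2px)=q^2-p^2x^2$. The example of the introduction is $\mathbf t=(0,0,1,0,0)$.

\begin{proposition}\label{notTP}
Assume that
\begin{equation}\label{star}
(\alpha,\beta)\neq(0,0)\qquad\text{and}\qquad \alpha^2+\beta^2\neq8(a+c+\gamma).
\end{equation}
Then $\FF_{\mathbf t}$ belongs to $\FP(4)$ and is not transversely projective.
\end{proposition}

\begin{proof}
Put $R(x)=cx^4+\gamma x^2+a$, and pull back the foliation by $x=z^2$, $y=zU$. Along the leaves,
\[
\frac{dU}{dz}=\frac{2B}{A}-\frac yx=\frac{x(\beta x-\alpha)\,y+2R(x)}{x\bigl(2(x^2-1)\,y+x(\beta x+\alpha)\bigr)} .
\]
Expanding at $U=\infty$ we get $dU=\rho_1+U^{-1}\rho_2+O(U^{-2})\,dz$, uniformly on compact subsets of $L=\{z\in\CC: z^5\neq z\}$. Here
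\[
\rho_1=\frac{\beta z^2-\alpha}{2(z^4-1)}\,dz,\qquad
\rho_2=\left(\frac{R(x)}{2x^2(x^2-1)}-\frac{\beta^2x^2-\alpha^2}{8(x^2-1)^2}\right)dx .
\]
In the coordinates $(z,w)$ with $w=1/U$, the curve $L\times\{0\}$ is therefore a leaf. Along the lift of a fixed loop $\lambda\subset L$ the variation of $U$ stays bounded. So the holonomy of $\lambda$ is
\[
U\longmapsto U+\int_\lambda\rho_1+\frac1U\int_\lambda\rho_2+O(U^{-2}).
\]
As a germ in $w$ it has order $1$ if $\int_\lambda\rho_1\neq0$. It has order $2$ if $\int_\lambda\rho_1=0$ and $\int_\lambda\rho_2\neq0$.

At a point $z=\zeta$ with $\zeta^4=1$ the residues are
\[
\operatorname{Res}_\zeta\rho_1=\frac{\zeta\,(\beta\zeta^2-\alpha)}8,\qquad
\operatorname{Res}_\zeta\rho_2=\frac{\zeta^2\,\bigl(8(a+c+\gamma)-\alpha^2-\beta^2\bigr)}{32}.
\]
By \eqref{star} we can choose $\zeta\in\{1,i\}$ such that both are non-zero. A loop around $\zeta$ has holonomy of order $1$. The first residue is odd in $\zeta$ and the second is even. So a loop turning once positively around each of $\zeta$ and $-\zeta$, and around no other puncture, has holonomy of order $2$. By Lemma~\ref{orders}, $\FF_{\mathbf t}$ is not transversely projective.

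It remains to see that $A$ and $B$ are coprime. An irreducible factor of $A$ is $x$, or $x\pm1$, or has degree one in $y$. The first does not divide $B$. The second divides both $A$ and $B$ only if $\alpha=\beta=0$. If a factor of the third kind divided $B$, the equation $dy/dx=B/A$ would be linear in $y$, hence transversely affine, which we have just excluded. So $\FF_{\mathbf t}$ is saturated of degree $4$, and its dual web lies in $E$.
\end{proof}

\section{Main theorem}

We now show that the previous family has no other flat deformations. It is enough to work at one convenient point. We take $\mathbf t=(1,1,0,0,0)$, that is,
\[
\Phi_0=Px^4+Nx^2+Q,\qquad P=1-p^2,\quad N=p^2+q^2,\quad Q=1-q^2 .
\]
The polynomials $A=2x(x^2-1)y$ and $B=(x^2-1)y^2+x^4+1$ are coprime, so $[\Phi_0]\in\FP(4)$. Put $\delta=N^2-4PQ$. To $G=\sum_{j=0}^4g_jx^j\in V_4$ we associate the rational functions $u,v$ defined by
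\begin{equation}\label{uv}
g_1=4Qu+2Nv,\qquad g_3=2Nu+4Pv .
\end{equation}
Explicitly,
\begin{equation}\label{uv2}
2\delta u=Ng_3-2Pg_1,\qquad 2\delta v=Ng_1-2Qg_3 .
\end{equation}

\begin{lemma}\label{variation}
The curvature of the web $\Phi_0+\varepsilon G$ is $\varepsilon\,\kappa(G)\,dp\wedge dq+O(\varepsilon^2)$, where
\[
\kappa(G)=4\bigl(\partial_q^2v-\partial_p^2u\bigr)+\partial_q\!\left(\frac{\partial_pg_0-vQ'}{Q}\right)-\partial_p\!\left(\frac{\partial_qg_4-uP'}{P}\right).
\]
\end{lemma}

\begin{proof}
We compute modulo $\varepsilon^2$, near a point outside the discriminant. Put $\sigma_1=dp+\varepsilon u\,dq$ and $\sigma_2=dq+\varepsilon v\,dp$. By \eqref{uv} the web is
\[
(Q+\varepsilon g_0)\,\sigma_1^4+(N+\varepsilon g_2)\,\sigma_1^2\sigma_2^2+(P+\varepsilon g_4)\,\sigma_2^4 .
\]
By Theorem~\ref{symmetry} its curvature is $4\,d\eta$, where $\eta$ is the connection form of the coframe $(Q+\varepsilon g_0)^{1/4}\sigma_1$, $(P+\varepsilon g_4)^{1/4}\sigma_2$. Since $P$ depends only on $p$ and $Q$ only on $q$, the equations defining $\eta$ give
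\[
4\eta=\Bigl[\frac{P'}P+\varepsilon\Bigl(\partial_p\frac{g_4}P-4\partial_qv\Bigr)\Bigr]\sigma_1+\Bigl[\frac{Q'}Q+\varepsilon\Bigl(\partial_q\frac{g_0}Q-4\partial_pu\Bigr)\Bigr]\sigma_2 .
\]
The term of order zero is $d\log(PQ)$. The coefficient of $\varepsilon$ is
\[
\Bigl(\partial_p\frac{g_4}P-4\partial_qv+\frac{vQ'}Q\Bigr)dp+\Bigl(\partial_q\frac{g_0}Q-4\partial_pu+\frac{uP'}P\Bigr)dq ,
\]
and its differential is $\kappa(G)\,dp\wedge dq$.
\end{proof}

\begin{lemma}\label{nopoles}
If $\kappa(G)=0$, then $u$ and $v$ are polynomials.
\end{lemma}

\begin{proof}
Put $J=N(\partial_p\delta)^2+2Q(\partial_q\delta)^2$. In terms of $s=p^2$ and $t=q^2$,
\begin{align*}
\delta&=(s-t)^2+4(s+t)-4,\\
J/16&=s(s+t)(s-t+2)^2+2t(1-t)(t-s+2)^2 .
\end{align*}
The first polynomial defines an irreducible conic in the $(s,t)$-plane. At its point $s=t=1/2$ the second takes the value $4$. Every component of the curve $\Delta=\{\delta=0\}$ of the $(p,q)$-plane maps onto this conic, so $J$ vanishes identically on none of them. In particular $\delta$ is square-free.

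By \eqref{uv2} we can write $u=\tilde u/\delta$ and $v=\tilde v/\delta$ with $\tilde u,\tilde v$ polynomials. The first equation of \eqref{uv} gives $2Q\tilde u+N\tilde v=0$ on $\Delta$. As $\delta$ is coprime to $PQ$, only the first term of $\kappa(G)$ can have a triple pole along $\Delta$. The absence of this pole gives $(\partial_q\delta)^2\tilde v-(\partial_p\delta)^2\tilde u=0$ on $\Delta$. These two linear equations have determinant $J$. Hence $\tilde u$ and $\tilde v$ vanish on $\Delta$, and they are divisible by $\delta$.
\end{proof}

\begin{lemma}\label{tangent}
The kernel of $\kappa$ in $V_4$ has dimension at most $13$.
\end{lemma}

\begin{proof}
The condition $G\in V_4$ reads
\begin{equation}\label{V4}
\partial_p^2g_j+2\partial_p\partial_qg_{j-1}+\partial_q^2g_{j-2}=0\qquad(0\leq j\leq6),
\end{equation}
where $g_j=0$ for $j\notin\{0,\dots,4\}$. By induction from each end, $\deg_pg_j\leq j+1$ and $\deg_qg_j\leq5-j$. Notice that all our equations are invariant under the simultaneous exchanges $p\leftrightarrow q$, $g_j\leftrightarrow g_{4-j}$, $u\leftrightarrow v$.

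Let $\kappa(G)=0$. The polynomial $Ng_3-2Pg_1$ has degree at most $6$ in $p$ and at most $4$ in $q$, while $\delta$ has degree $4$ in each variable. By \eqref{uv2}, Lemma~\ref{nopoles} and symmetry,
\[
u=u_0+u_1p+u_2p^2,\qquad v=v_0+v_1q+v_2q^2,\qquad u_i,v_i\in\CC .
\]

The function $e=\partial_pg_0$ depends only on $q$, and $\partial_qg_4$ depends only on $p$. So the three terms of $\kappa(G)$ are a constant, a function of $q$ and a function of $p$. All three are therefore constant, and $(e-vQ')/Q$ has no pole. This means that
\begin{equation}\label{ends}
e(1)=-2v(1),\qquad e(-1)=2v(-1).
\end{equation}
On the other hand, \eqref{V4} for $j=1$ and \eqref{uv} give $e'=-4u_2(1-q^2)-2v$. Integrating from $-1$ to $1$ and using \eqref{ends}, we get
\[
-4v_0-4v_2=-\tfrac{16}3u_2-4v_0-\tfrac43v_2 .
\]
Thus $v_2=2u_2$. By symmetry $u_2=2v_2$, so $u_2=v_2=0$. The image of the linear map $G\mapsto(u,v)$ on $\ker\kappa$ has therefore dimension at most $4$.

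Suppose finally that $u=v=0$. Then $g_1=g_3=0$ and $e'=0$, and \eqref{ends} gives $e=0$. So $g_0$ depends only on $q$, and by symmetry $g_4$ depends only on $p$. Hence $G\in E$, which has dimension $9$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $Z$ be the closure in $\FP(4)$ of the set of saturated foliations projectively equivalent to one of the foliations \eqref{family}. Then $Z$ is an irreducible component of $\FP(4)$ of dimension $12$. The foliations in a dense Zariski open subset of $Z$ are not transversely projective. In particular they have no Liouvillian first integral.
\end{theorem}

\begin{proof}
By Section 3, $Z$ is the closure of the set of saturated foliations in $\mathrm{PGL}_3(\CC)\cdot\mathbb P(E)$. It is irreducible and contains $[\Phi_0]$.

Consider the differential at $(\mathrm{id},\Phi_0)$ of the action map $\mathrm{GL}_3(\CC)\times E\to V_4$. Its image contains $E$, on which $u=v=0$. A projective vector field $\xi=\xi_1\partial_p+\xi_2\partial_q$ contributes the Lie derivative along $\xi$ of $Q\,dp^4+N\,dp^2dq^2+P\,dq^4$, plus a multiple of this form by a function. The terms in $dp^3dq$ and $dp\,dq^3$ show that this contribution has $(u,v)=(\partial_q\xi_1,\partial_p\xi_2)$. The vector fields
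\[
q\partial_p,\qquad p\partial_q,\qquad q(p\partial_p+q\partial_q),\qquad p(p\partial_p+q\partial_q)
\]
give $(1,0)$, $(0,1)$, $(p,0)$ and $(0,q)$. So the differential has rank at least $13$, and $\dim Z\geq12$.

The value of the curvature at a fixed generic point of $\Pd$ is a holomorphic function of $\Phi$ near $\Phi_0$, and it vanishes on the cone over $\FP(4)$. By Lemma~\ref{variation}, the Zariski tangent space of $\FP(4)$ at $[\Phi_0]$ is thus contained in $\ker\kappa/\CC\Phi_0$. By Lemma~\ref{tangent} it has dimension at most $12$. Hence $Z$ has dimension $12$ and is the only component through $[\Phi_0]$.

The foliations equivalent to some $\FF_{\mathbf t}$ satisfying \eqref{star} form a dense constructible subset of $Z$. This subset contains a dense open subset, and Proposition~\ref{notTP} concludes the proof.
\end{proof}

The degree is the smallest possible. By \cite[Theorem~A]{BM2}, an element of $\FP(3)$ is either the Fermat foliation, which has a rational first integral, or it has a singular point of multiplicity $3$. In the second case, with this point at the origin, $1/x$ satisfies a linear differential equation as a function of $y/x$.

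We end by comparing flatness with the existence of abelian relations. The next statement is probably known to specialists. The passage from abelian relations to a connection goes back to H\'enaut \cite{He}.

\begin{proposition}\label{abelian}
Let $\FF$ be a saturated foliation of degree $d\geq3$ on $\PP$. If $\Leg\FF$ has a non-zero abelian relation, then $\FF$ is transversely affine.
\end{proposition}

\begin{proof}
Let $\mathbb K$ be the field generated over $\CC(p,q)$ by the roots $x_1,\dots,x_d$ of \eqref{leg}, and put $\omega_i=dq-x_i\,dp$. The abelian relations are the solutions of
\[
\partial_ph_i+\partial_q(x_ih_i)=0,\qquad \sum h_i=\sum x_ih_i=0 .
\]
Let $M$ be the $\mathbb K[\partial_p,\partial_q]$-module with generators $h_i$ and these relations. It is spanned over $\mathbb K$ by the $\partial_q^nh_i$. Differentiating the last two relations shows that $\sum_i x_i^j\partial_q^nh_i$ is a combination of derivatives of lower order for $0\leq j\leq n+1$. For $n=d-2$ this is a Vandermonde system, so $M$ has finite dimension over $\mathbb K$. It is thus an integrable connection. Near a generic point, every solution of a submodule extends to a solution of $M$.

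We may assume that $h_1\neq0$ in $M$. The submodule generated by $h_1$ has a basis $h_1,\partial_qh_1,\dots,\partial_q^{n-1}h_1$ with $n\geq1$. Let $W$ be the Wronskian with respect to $q$ of a basis of its solutions. By Liouville's formula, $dW/W$ has coefficients in $\mathbb K$.

Let $F$ be a local submersive first integral of $\omega_1$, so that $dF=\partial_qF\cdot\omega_1$. Every solution $h_1$ is $\partial_qF$ times a function of $F$. Hence $W$ is $(\partial_qF)^r$ times a function of $F$, where $r=n(n+1)/2$. So $W^{1/r}\omega_1$ is closed. That is, $d\omega_1=\omega_1\wedge\theta$ with $\theta=dW/(rW)$ closed.

Averaging $\theta$ over the Galois group of $\mathbb K$ over $\CC(p,q,x_1)$, we may take its coefficients in the latter field. With $x=x_1$ and $y=px-q$ we have $p=B/A$. So this field is $\CC(x,y)$, and $\omega_1=p\,dx-dy$ defines $\FF$.
\end{proof}

\begin{corollary}
Under condition \eqref{star}, the web $P\,dq^4+N\,dp^2dq^2+Q\,dp^4$ given by \eqref{PNQ} is an irreducible flat $4$-web of degree one and rank zero. In particular, the dual web of a generic member of the component $Z$ has no non-zero abelian relation.
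\end{corollary}

\begin{proof}
Combine Propositions~\ref{notTP} and \ref{abelian}.
\end{proof}

\end{document}
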